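\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}

\title[Weighted blow-ups computing MLDs]{On the number of weighted blow-ups needed to compute minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii conjectured that the minimal log discrepancy of an $\mathbb{R}$-ideal at a point of a smooth $N$-fold is computed by a divisor obtained by at most $N-1$ weighted blow-ups. We show that linear growth in $N$ cannot be avoided. For every $N\ge 2$ we construct a pair on $\Aa^N$ whose minimal log discrepancy is computed by only one divisor, and this divisor requires exactly $\lceil N/2\rceil$ weighted blow-ups. The lower bound remains true if one may also blow up orbifold points. We prove a similar bound for every prescribed value of the minimal log discrepancy.
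\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic zero.

The minimal log discrepancy (MLD) of a germ is a minimum over infinitely many divisors, and many questions about it come down to how complicated a divisor attaining the minimum has to be. One measure of complexity is the log discrepancy of the divisor \cite{MN18}. Any bound for it must depend on the exponents of the pair. Ishii proposed to count weighted blow-ups instead, and predicted a bound depending only on the dimension.

\begin{conj}[{\cite[Conjecture 1.4]{Ish-b}}]\label{conj}
Let $X\ni x$ be a smooth germ of dimension $N\ge 3$, and $\fa$ an $\mathbb{R}$-ideal on $X$. Then $\mld(X\ni x,\fa)$ is computed by a prime divisor obtained by at most $N-1$ weighted blow-ups.
\end{conj}

On a smooth surface, one weighted blow-up is enough. This goes back to Varchenko for log canonical thresholds of curves (see \cite[Theorem 6.40]{KSC04}). It is due to Kawakita \cite{Kaw17} for MLDs, and to Ishii \cite{Ish-a} in positive characteristic. On a smooth threefold, one weighted blow-up is not enough (\cite[Exercise 6.45]{KSC04}, \cite{Kaw17}), and Ishii proved that two suffice under a generality assumption on $\fa$ \cite{Ish-b}.

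Let $b(N)\in\mathbb{Z}_{>0}\cup\{+\infty\}$ be the least number of weighted blow-ups which suffices for all pairs on smooth $N$-folds. Conjecture \ref{conj} says that $b(N)\le N-1$. The examples above need only two blow-ups, and we know of no example in the literature which is shown to need three. This leaves open whether $b(N)$ has to grow as fast as the conjecture allows. Our main result shows that it does, up to a factor of two.

\begin{thm}\label{main}
Let $N\ge 2$. Then there exist a polynomial $f$ on $\Aa^N$ and a rational number $c\in(0,1)$ with the following properties.
\begin{enumerate}
\item $\mld(\Aa^N\ni 0,(f)^c)=0$, and exactly one prime divisor $E$ computes it.
\item $E$ is obtained by $\lceil N/2\rceil$ weighted blow-ups, and not by fewer.
\end{enumerate}
In particular, $b(N)\ge\lceil N/2\rceil$.
\end{thm}

Thus the theorems of Varchenko and Kawakita have no sublinear analogue in higher dimensions, even for the log canonical threshold of a single polynomial. We do not prove the upper bound in Conjecture \ref{conj}. Theorem \ref{main} settles the complementary question of whether its order of growth could be lowered.

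The same phenomenon occurs for positive MLDs.

\begin{thm}\label{positive}
Let $\mu$ be a real number with $0<\mu\le N-2$. Then there exists an $\mathbb{R}$-ideal $\mathfrak{b}$ on $\Aa^N$ such that $\mld(\Aa^N\ni 0,\mathfrak{b})=\mu$, and no prime divisor computing this MLD is obtained by fewer than $\frac12(N-\lceil\mu\rceil)$ weighted blow-ups.
\end{thm}

The difficulty in such statements is that the coordinates and the weights are arbitrary at every step. A nonlinear change of coordinates can merge several steps into one, so it is not enough to follow one natural sequence of blow-ups. We need an estimate that holds for all sequences.

Our divisors come from Stieltjes continued fractions. Define polynomials $m_p\in\mathbb{Z}[u_0,\dots,u_{n-1}]$ by
\begin{equation}\label{cf}
M(u;z):=\cfrac{u_0}{1-\cfrac{u_1z}{1-\cfrac{u_2z}{\ddots\ \ 1-u_{n-1}z}}}=\sum_{p\ge0}m_pz^p .
\end{equation}
We will see that $m_0,\dots,m_{n-1}$ generate the field $\kk(u_0,\dots,u_{n-1})$. We use the $m_p$ as coordinates on an affine space, and consider valuations which are monomial in the $u_i$. The \emph{towers} in the next theorem are sequences of weighted blow-ups in which orbifold points are allowed as centers, as in \cite{ATW24}; see Definition \ref{tower}.

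\begin{thm}\label{lower}
Let $n\ge2$, $l\ge0$, $N:=n+l$, and
$$X:=\Spec\kk[m_0,\dots,m_{n-1},x_1,\dots,x_l].$$
Let $v$ be a valuation which is monomial in $u_0,\dots,u_{n-1},x_1,\dots,x_l$ with positive integer weights, and put $s_i:=v(u_i)$. Suppose that $s_{i+1}\ge 9N^3s_i$ for $0\le i\le n-2$, and $v(x_h)\le s_0$ for $1\le h\le l$. Then every tower for $v$ over $X$ has length at least $n/2$.
\end{thm}

\medskip

\textit{Structure of the paper.} Section 2 outlines the arguments. Section 3 collects facts on towers, derivations and continued fractions. Theorem \ref{lower} is proved in Section 4, and Theorems \ref{main} and \ref{positive} in Section 5.

\section{Sketch of the proof}

\noindent\textit{Sketch of the proof of Theorem \ref{lower}.} We measure the progress made by a smooth model $Y\to X$ by the value $J$ of its Jacobian. A weighted blow-up increases $J$ by at most the sum of the values of the coordinates used, and the last blow-up has to account for the whole log discrepancy of $v$. So it suffices to bound the values of all coordinates on $Y$.

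Suppose that $J$ is much smaller than $s_k$, and let $y$ be a coordinate on $Y$. Modulo $u_k$, the operators $\partial_{u_k}\partial_{u_{k+1}}^{\,h}$ act on functions of $m_0,\dots,m_{n-1}$ as operators of order one. Together with $\partial_{u_0},\dots,\partial_{u_{k-1}}$, they span all $n$ directions. If the value of $y$ were much larger than $s_{k+1}$, then all first derivatives of $y$ would have positive value, which is impossible for a coordinate. Hence one weighted blow-up passes at most two of the $n$ scales $s_0\ll s_1\ll\dots\ll s_{n-1}$.

\medskip

\noindent\textit{Sketch of the proof of Theorems \ref{main} and \ref{positive}.} It remains to find a pair for which no simpler divisor does as well as $v$. The product $D$ of the two largest Hankel determinants in $m_0,\dots,m_{n-1}$ defines an lc pair, and its lc places are monomial in the $u_i$. We then use the coefficients of the numerator and the denominator of \eqref{cf} to single out $v$ among the monomial valuations. They give $n$ inequalities whose sum is an equality.

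\section{Preliminaries}

For the basic theory of singularities of pairs we refer to \cite{KM98}.

\subsection{Valuations and log discrepancies}

Let $X$ be a smooth variety. A \emph{divisorial valuation} over $X$ is a valuation $v=q\ord_E$, where $q\in\mathbb{Q}_{>0}$ and $E$ is a prime divisor on a smooth birational model $Y\to X$. Its log discrepancy is $A_X(v):=q(1+\ord_EK_{Y/X})$. For an $\mathbb{R}$-ideal $\fa=\prod_i\fa_i^{c_i}$ we put
$$a(E,X,\fa):=A_X(\ord_E)-\sum_ic_i\ord_E(\fa_i).$$
The number $\mld(X\ni x,\fa)$ is the infimum of $a(E,X,\fa)$ over all $E$ with center $x$. In our examples it is finite, and $E$ \emph{computes} it if $E$ attains the infimum.

A valuation of $\kk(z_1,\dots,z_N)$ is \emph{monomial} in the $z_i$ if the value of every polynomial is the least value of its monomials. We recall that the form $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_N}{z_N}$ has order at least $-1$ along every prime divisor $E$ over this field, with equality if and only if $\ord_E$ is monomial. This is the description of the lc places of $(\mathbf{P}^1)^N$ with its toric boundary.

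\subsection{Towers of weighted blow-ups}

Let $y_1,\dots,y_d$ be part of a regular system of parameters at a point of a smooth variety $Y$, and let $b_1,\dots,b_d$ be positive integers with greatest common divisor $1$. After shrinking $Y$, the weighted blow-up with these data is covered by the quotients $Y^{(i)}/\mu_{b_i}$, where $Y^{(i)}$ is the smooth variety given by
$$y_i=t^{b_i},\qquad y_h=t^{b_h}y_h'\quad(h\ne i).$$
We call $Y^{(i)}\to Y$ a \emph{chart}. Its Jacobian is $t^{b_1+\dots+b_d-1}$, up to a unit.

\begin{defn}\label{tower}
Let $v$ be a divisorial valuation over a smooth $N$-fold $X$. A \emph{tower of length $r$} for $v$ consists of dominant morphisms $Y_r\to\dots\to Y_0=X$ of smooth $N$-folds, and an extension $w$ of $v$ to $\kk(Y_r)$, such that
\begin{itemize}
\item each $Y_{j+1}\to Y_j$ factors as $Y_{j+1}\to Y_j'\to Y_j$, where $Y_j'\to Y_j$ is \'etale, and $Y_{j+1}$ is an open subset of a chart defined by part of a regular system of parameters at the center of $w$ on $Y_j'$, and
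\item the center of $w$ on $Y_r$ is a generic point of the divisor $\{t=0\}$ of the last chart.
\end{itemize}
A prime divisor $E$ is \emph{obtained by $r$ weighted blow-ups} if $\ord_E$ has a tower of length $r$ in which every chart is \'etale over the corresponding weighted blow-up at the center of $w$.
\end{defn}

\begin{rem}
The group $\mu_{b_i}$ acts freely in codimension one. By purity of the branch locus, the last condition therefore says that the centers are smooth points of the weighted blow-ups, as required in \cite{Ish-b}.

In \cite[Section 3]{Ish-b} the parameters are taken in the completed local ring, with residue field extended to its algebraic closure. This ring is the completion of the strict henselization. A weighted blow-up does not change when the parameters are changed by elements of a high power of the maximal ideal, so the parameters may be chosen on an \'etale neighborhood. Hence Definition \ref{tower} includes the sequences considered by Ishii.
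\end{rem}

For a tower as above, let $J_j$ be the value under $w$ of the Jacobian of $Y_j\to X$ at the center of $w$. Let $W_j$ be the largest value of a parameter used to define $Y_{j+1}$.

\begin{lem}\label{jac}
We have $J_j\le N(W_0+\dots+W_{j-1})$ for $0\le j\le r$, and
$$A_X(v)\le N(W_0+\dots+W_{r-1}).$$
\end{lem}

\begin{proof}
We have $J_0=0$. In the chart $Y_{j+1}$ we have $w(y_h)\ge b_hw(t)$ for all $h$. Thus
$$J_{j+1}+w(t)=J_j+(b_1+\dots+b_d)w(t)\le J_j+NW_j .$$
This gives the first inequality. By the ramification formula (see the proof of \cite[Proposition 5.20]{KM98}), $A_X(v)=J_r+w(t)$, where $t$ belongs to the last chart. This gives the second.
\end{proof}

\subsection{Derivations}

A derivation of a field of characteristic zero extends uniquely to any finite extension, and we denote the extension by the same symbol. The next two lemmas are elementary.

\begin{lem}\label{poles}
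Let $Y\to\Spec\kk[z_1,\dots,z_N]$ be a dominant morphism from a smooth $N$-fold. Let $w$ be a valuation of $\kk(Y)$ with center $\eta\in Y$, and $J$ the value of the Jacobian at $\eta$. Let $y\in\mathcal{O}:=\mathcal{O}_{Y,\eta}$.
\begin{enumerate}
\item Every partial derivative of $y$ of order $p$ with respect to the $z_i$ has value at least $-2pJ$.
\item If $y$ is part of a regular system of parameters of $\mathcal{O}$, then $w(\partial y/\partial z_i)\le0$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta\in\mathcal{O}$ be the Jacobian. By Cramer's rule, $\delta\,\partial/\partial z_i$ maps $\mathcal{O}$ to itself. Hence $\partial/\partial z_i$ maps $\delta^{-h}\mathcal{O}$ to $\delta^{-h-2}\mathcal{O}$ for every $h\ge0$, which proves (1).

In the situation of (2), $dy$ is part of a basis of the free module $\Omega_{\mathcal{O}/\kk}$. So there is a derivation $\xi$ of $\mathcal{O}$ with
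$$1=\xi(y)=\sum_i\frac{\partial y}{\partial z_i}\,\xi(z_i).$$
Since $w(\xi(z_i))\ge0$ for all $i$, (2) follows.
\end{proof}

\begin{lem}\label{log}
Let $v$ be a divisorial valuation of $\kk(z_1,\dots,z_N)$ which is monomial in the $z_i$, and $w$ an extension of $v$ to a finite extension $L$. Then $w(\partial g/\partial z_i)\ge w(g)-v(z_i)$ for all $g\in L$.
\end{lem}

\begin{proof}
Let $\theta:=z_i\,\partial/\partial z_i$. We need to show that $\theta$ does not decrease $w$. It does not decrease $v$, since it multiplies each monomial by a constant.

We pass to completions. The residue characteristic is zero, so the extension is an unramified extension followed by the adjunction of a root $\varpi=\pi^{1/e}$ of a uniformizer. The valuation ring of the unramified extension is \'etale over that of $v$. Thus $\theta$ preserves it, and $\theta(\pi)/\pi$ belongs to it. Now $\theta(\varpi)/\varpi=\theta(\pi)/(e\pi)$. Hence $\theta$ preserves the valuation ring of $w$ and all of its fractional ideals.
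\end{proof}

\subsection{Continued fractions}

Fix $n\ge2$, and let $m_p$ be as in \eqref{cf}. Put $P_p:=u_0u_1\cdots u_p$ and $P_{-1}:=1$. For indices at most $n-1$, define the Hankel determinants
$$\Delta_{2i}:=\det(m_{p+q})_{0\le p,q\le i},\qquad \Delta_{2i+1}:=\det(m_{p+q+1})_{0\le p,q\le i},$$
and put $D:=\Delta_{n-1}\Delta_{n-2}$.

We use two classical facts. The first is Flajolet's formula \cite{Fla80}: for $p\le n-1$, the polynomial $m_p/u_0$ is the sum of the weights of the Dyck paths of length $2p$, where each down step from height $h$ contributes the factor $u_h$. The second is Stieltjes' formula (see \cite{Wal48}):
\begin{equation}\label{hankel}
\Delta_{2i}=P_0P_2\cdots P_{2i},\qquad \Delta_{2i+1}=P_1P_3\cdots P_{2i+1}.
\end{equation}

\begin{lem}\label{moments}
Let $0\le p\le n-1$.
\begin{enumerate}
\item Every monomial of $m_p$ has degree $p+1$ and is linear in $u_0$. If it is divisible by $u_i$, then it is divisible by $P_i$.
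\item The monomials $P_p$ and $P_ku_{k+1}^{p-k}$, $0\le k<p$, occur in $m_p$ with coefficient $1$.
\item We have $\kk(m_0,\dots,m_{n-1})=\kk(u_0,\dots,u_{n-1})$, and
$$dm_0\wedge\dots\wedge dm_{n-1}=D\,\frac{du_0}{u_0}\wedge\dots\wedge\frac{du_{n-1}}{u_{n-1}}.$$
\item Let $p\ge2$ and $u':=(u_2/u_1,\dots,u_{n-1}/u_1)$. Then
$$\frac{m_p(u)}{u_0u_1^p}-m_{p-2}(u')\in\mathbb{Z}[m_0(u'),\dots,m_{p-3}(u')].$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (2) follow from Flajolet's formula. They imply that $m_p-P_p$ involves only $u_0,\dots,u_{p-1}$. So the two fields agree, and the Jacobian matrix is triangular with determinant $P_0\cdots P_{n-2}$. Since $D=P_0\cdots P_{n-1}$ by \eqref{hankel}, we get (3). For (4), compare the coefficients of $z^p$ in
\[
\frac{M(u;z/u_1)}{u_0}=\cfrac{1}{1-\cfrac{z}{1-zM(u';z)}}.\qedhere
\]
\end{proof}

For $0\le k\le n-1$, let $\varepsilon_k:=u_ku_{k-2}u_{k-4}\cdots$ be the product of the $u_i$ with $i\le k$ and $i\equiv k\pmod 2$. Put $\varepsilon_{-1}=\varepsilon_{-2}=1$. Since $\varepsilon_k\varepsilon_{k-1}=P_k$, we have
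\begin{equation}\label{eps}
\varepsilon_0\varepsilon_1\cdots\varepsilon_{n-1}=\Delta_{n-1},\qquad u_k=\varepsilon_k/\varepsilon_{k-2}.
\end{equation}

\begin{lem}\label{convergents}
There exist $e_0,\dots,e_{n-1}\in\mathbb{Z}[u_0,\dots,u_{n-1}]$ such that, for every $k$,
\begin{enumerate}
\item $\varepsilon_k$ is a monomial of $e_k$,
\item $v(e_k)=v(\varepsilon_k)$ for every monomial valuation $v$ with $v(u_0)\le\dots\le v(u_{n-1})$, and
\item $\Delta_{n-2}e_k\in\kk[m_0,\dots,m_{n-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K_n=K_{n+1}=1$ and $K_i:=K_{i+1}-u_izK_{i+2}$ for $1\le i\le n-1$. Then $M=u_0K_2/K_1$. The coefficient of $(-z)^j$ in $K_i$ is the sum of all products of $j$ distinct variables among $u_i,\dots,u_{n-1}$, no two of which have consecutive indices. In particular, $\deg_zK_1=d:=\lfloor n/2\rfloor$ and $\deg_zK_2=n-1-d$.

Let $e_{2j-1}$ be the coefficient of $(-z)^j$ in $K_1$ for $1\le j\le d$. Let $e_{2j}$ be the coefficient of $(-z)^j$ in $u_0K_2$ for $0\le j\le n-1-d$. The monomial $\varepsilon_k$ is obtained by choosing every index as small as possible. This proves (1) and (2).

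The coefficient of $z^p$ in $K_1M=u_0K_2$ vanishes for $n-d\le p\le n-1$. That is,
$$m_p+\sum_{j=1}^d(-1)^je_{2j-1}m_{p-j}=0\qquad(n-d\le p\le n-1).$$
This is a system of $d$ linear equations for $e_1,e_3,\dots,e_{2d-1}$ with determinant $\pm\Delta_{n-2}$. Cramer's rule gives (3) for odd $k$. The remaining coefficients of $K_1M=u_0K_2$ then give (3) for even $k$.
\end{proof}

\section{Proof of Theorem \ref{lower}}

In this section $X$, $v$ and $s_i$ are as in Theorem \ref{lower}. The following lemma is the main step. It applies to any smooth model, whether or not it comes from weighted blow-ups.

\begin{lem}\label{key}
Let $Y\to X$ be a dominant morphism from a smooth $N$-fold. Let $w$ be an extension of $v$ with center $\eta\in Y$, and $J$ the value of the Jacobian at $\eta$. Let $0\le k\le n-2$ and $\sigma:=s_0+\dots+s_{k-1}$, and suppose that
$$s_k>2nJ+n\sigma.$$
If $y$ is part of a regular system of parameters of $\mathcal{O}_{Y,\eta}$, then $w(y)\le ns_{k+1}+n\sigma$.
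\end{lem}

\begin{proof}
Suppose that $w(y)>ns_{k+1}+n\sigma$. We will show that all first derivatives of $y$ in the coordinates $(m,x)$ have positive value, which contradicts Lemma \ref{poles}(2).

The derivation $\partial/\partial x_h$ is the same in the coordinates $(m,x)$ and $(u,x)$. So Lemma \ref{log} gives $w(\partial y/\partial x_h)\ge w(y)-s_0>0$. It remains to treat the derivatives $\partial y/\partial m_p$.

Write $\partial_i:=\partial/\partial u_i$, and define
$$L_i:=\partial_i\quad(0\le i\le k),\qquad L_i:=\partial_k\partial_{k+1}^{\,i-k}\quad(k<i\le n-1).$$
These operators have order at most $n$, and involve only $u_0,\dots,u_{k+1}$. By Lemma \ref{log},
\begin{equation}\label{first}
w(L_iy)\ge w(y)-ns_{k+1}>n\sigma .
\end{equation}

By the chain rule,
\begin{equation}\label{chain}
L_iy=\sum_{p=0}^{n-1}(L_im_p)\frac{\partial y}{\partial m_p}+\rho_i ,
\end{equation}
where $\rho_i=0$ for $i\le k$. For $i>k$, each term of $\rho_i$ is a derivative of $y$ in the $m_p$ of some order $q$, with $2\le q\le n$, multiplied by $q$ polynomials in $u$.Each of these $q$ polynomials is obtained by applying a nonempty part of the product $\partial_k\partial_{k+1}^{\,i-k}$ to some $m_p$. Only one of the parts contains $\partial_k$. So at least one of the polynomials has the form $\partial_{k+1}^{\,h}m_p$ with $h\ge1$, and it is divisible by $u_k$ by Lemma \ref{moments}(1). Polynomials in $u$ have non-negative value, so Lemma \ref{poles}(1) gives
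\begin{equation}\label{second}
w(\rho_i)\ge s_k-2nJ>n\sigma .
\end{equation}

Next we examine the matrix $T:=(L_im_p)_{0\le i,p\le n-1}$. By Lemma \ref{moments}(1), a monomial of $m_p$ which is not killed by $L_i$ is divisible by $P_i$ if $i\le k$, and by $P_ku_{k+1}^{i-k}$ if $i>k$. Both monomials have degree $i+1$. Hence $L_im_p=0$ for $p<i$, and by Lemma \ref{moments}(2),
$$L_im_i=\begin{cases}P_{i-1}&\text{if }i\le k,\\ (i-k)!\,P_{k-1}&\text{if }i>k.\end{cases}$$
Thus $T$ is triangular and $v(\det T)\le n\sigma$. Its entries are polynomials in $u$, so the entries of $T^{-1}$ have value at least $-n\sigma$.

Solving \eqref{chain} and using \eqref{first} and \eqref{second}, we get $w(\partial y/\partial m_p)>0$ for every $p$. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that there is a tower for $v$ of length $r$ with $2r\le n-1$. We claim that
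\begin{equation}\label{W}
W_j\le 2Ns_{2j+1}\qquad(0\le j\le r-1).
\end{equation}

We argue by induction on $j$, applying Lemma \ref{key} to $Y_j'\to X$ with $k:=2j$. If $j=0$, then $J_0=\sigma=0$, so the hypothesis of the lemma holds. If $j\ge1$, then $\sigma\le2s_{k-1}$. By Lemma \ref{jac} and the induction hypothesis,
$$J_j\le2N^2(s_1+s_3+\dots+s_{k-1})\le4N^2s_{k-1}.$$
Since $N\ge2$, it follows that
$$2nJ_j+n\sigma\le(8N^3+2N)s_{k-1}<9N^3s_{k-1}\le s_k .$$
In both cases Lemma \ref{key} gives $W_j\le ns_{k+1}+n\sigma\le2Ns_{k+1}$. This proves \eqref{W}.

By Lemma \ref{jac} again,
$$A_X(v)\le4N^2s_{2r-1}<s_{2r}\le s_{n-1}.$$
On the other hand, $v$ is monomial in $(u,x)$, so Lemma \ref{moments}(3) gives
$$A_X(v)=v(Dx_1\cdots x_l)\ge s_{n-1}.$$
This contradiction shows that $2r\ge n$.
\end{proof}

The next example shows that some growth condition on the weights is necessary.

\begin{ex}
Let $l=0$ and $s_0=\dots=s_{n-1}=1$. The $m_p$ are algebraically independent, and homogeneous of degree $p+1$ in the $u_i$. So $v$ is also monomial in $m_0,\dots,m_{n-1}$, with weights $1,2,\dots,n$. It is obtained by a single weighted blow-up.
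\end{ex}

\section{Proofs of Theorem \ref{main} and Theorem \ref{positive}}

Let $n\ge2$, $l\ge0$, $N=n+l$ and $X=\Spec\kk[m_0,\dots,m_{n-1},x_1,\dots,x_l]$. From now on
$$s_i:=(9N^3)^i\qquad(0\le i\le n-1),$$
and $v$ is the monomial valuation with $v(u_i)=s_i$ and $v(x_h)=1$. Since $s_0=1$, we have $v=\ord_E$ for a prime divisor $E$. Its center on $X$ is the origin.

We first construct an lc pair for which $E$ is an lc place. The squarefree initial term in the proof is the one used to study the $F$-singularities of Hankel determinantal rings in \cite{CMSV18}.

\begin{lem}\label{lc}
Let $w$ be a divisorial valuation over $X$ centered at the origin. Then $A_X(w)\ge w(Dx_1\cdots x_l)$. Equality holds if and only if $w$ is monomial in $(u,x)$.
\end{lem}

\begin{proof}
Give $m_p$ the weight $n^2-p^2$, and $x_h$ the weight $1$. For $\epsilon\in\{0,1\}$ and a permutation $\pi$ of $\{0,\dots,i\}$, the sum $\sum_p(p+\pi(p)+\epsilon)^2$ is largest only when $\pi$ is the identity. So the part of lowest weight of each Hankel determinant is its diagonal term.

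Hence the part of lowest weight of $Dx_1\cdots x_l$ is $m_0m_1\cdots m_{n-1}x_1\cdots x_l$, which defines an snc divisor. The log canonical threshold is lower semicontinuous in families \cite{Mus02}. Applying this to the degeneration given by the weights, we see that $(X,(Dx_1\cdots x_l))$ is lc at the origin. This proves the inequality.

By Lemma \ref{moments}(3), equality holds exactly when $\bigwedge_i\frac{du_i}{u_i}\wedge\bigwedge_h\frac{dx_h}{x_h}$ has a simple pole along the divisor of $w$. This happens exactly when $w$ is monomial.
\end{proof}

We now cut down the lc places. Let $\mathcal{G}$ be the set of polynomials
$$\Delta_{n-1},\quad\Delta_{n-2},\quad\Delta_{n-2}e_0,\quad\dots,\quad\Delta_{n-2}e_{n-1}$$
in $m_0,\dots,m_{n-1}$, with $e_k$ as in Lemma \ref{convergents}. Choose an integer $R>v(D)$ which is divisible by $v(G)$ for all $G\in\mathcal{G}$, and put
$$\fa:=\big(G^{R/v(G)}\mid G\in\mathcal{G}\big),\qquad c:=\frac{v(D)}{R}\in(0,1).$$
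Then $c\,v(\fa)=v(D)$.

The choice of the $e_k$ is modeled on the toric degenerations of cluster varieties \cite{GHKK18}, where regular functions with prescribed leading monomials play the same role. No result from that theory is needed.

\begin{prop}\label{unique}
Let $w$ be a divisorial valuation over $X$ centered at the origin. Then $c\,w(\fa)\le w(D)$. If equality holds and $w$ is monomial in $(u,x)$, then there is a real number $q$ such that $w(u_i)=qs_i$ for all $i$.
\end{prop}

\begin{proof}
Let $q:=w(\fa)/R$. Then $w(G)\ge qv(G)$ for every $G\in\mathcal{G}$. Adding these inequalities for $\Delta_{n-1}$ and $\Delta_{n-2}$ gives $w(D)\ge qv(D)=c\,w(\fa)$.

Suppose that equality holds and that $w$ is monomial. Then $w(\Delta_{n-1})=qv(\Delta_{n-1})$ and $w(\Delta_{n-2})=qv(\Delta_{n-2})$. The inequality for $\Delta_{n-2}e_k$ becomes $w(e_k)\ge qv(e_k)$. By Lemma \ref{convergents}(1) and (2),
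$$w(\varepsilon_k)\ge w(e_k)\ge qv(e_k)=qv(\varepsilon_k)\qquad(0\le k\le n-1).$$
By \eqref{eps}, the left-hand sides add up to $w(\Delta_{n-1})$, and the right-hand sides add up to $qv(\Delta_{n-1})$. These two sums are equal, so $w(\varepsilon_k)=qv(\varepsilon_k)$ for all $k$. Since $u_k=\varepsilon_k/\varepsilon_{k-2}$, we conclude that $w(u_k)=qs_k$.
\end{proof}

The next proposition shows that Theorem \ref{lower} is sharp for $E$.

\begin{prop}\label{upper}
If $l=0$, then $E$ is obtained by $\lceil n/2\rceil$ weighted blow-ups.
\end{prop}

\begin{proof}
Put $t:=u_0=m_0$, $\bar u_i:=u_i/t^{s_i}$, and $u_{-1}=\bar u_{-1}:=1$. For $0\le2j\le n-1$ and $0\le p\le n-1-2j$, define
$$y_{j,p}:=m_p\Big(\frac{u_{2j}}{u_{2j-1}},\dots,\frac{u_{n-1}}{u_{2j-1}}\Big),\qquad
\beta_{j,p}:=\frac{u_{2j}u_{2j+1}^p}{u_{2j-1}^{p+1}}.$$
The arguments of $m_p$ have positive and strictly increasing values. So $v(y_{j,p})=v(\beta_{j,p})>0$ by Lemma \ref{moments}(1) and (2).

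Let $Y_0:=X$, and for $j\ge1$ let
$$Y_j:=\Spec\kk[t,\bar u_1^{\pm1},\dots,\bar u_{2j-1}^{\pm1},y_{j,0},\dots,y_{j,n-1-2j}].$$
The $n$ functions listed here generate $\kk(X)$ by Lemma \ref{moments}(3), so $Y_j$ is smooth. The residues of $\bar u_1,\dots,\bar u_{n-1}$ at $v$ are algebraically independent. Hence $t$ and the $y_{j,p}$ form a regular system of parameters at the center of $v$ on $Y_j$. (For $j=0$ we have $y_{0,0}=t$, and we count it once.)

Blow up $Y_j$ with these parameters, using their values as weights. Since $v(t)=1$, the chart of $t$ is a smooth open subset of the weighted blow-up, and it contains the center of $v$. It is obtained by adjoining the functions $\bar y_{j,p}:=y_{j,p}/t^{v(y_{j,p})}$. The first two of these are
$$\bar y_{j,0}=\frac{\bar u_{2j}}{\bar u_{2j-1}},\qquad\bar y_{j,1}=\frac{\bar u_{2j}\bar u_{2j+1}}{\bar u_{2j-1}^2},$$
where the second is absent if $2j=n-1$. They have value $0$, so we may invert them.

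For $p\ge2$, the function $\bar y_{j,p}$ is then $y_{j,p}/\beta_{j,p}$ times a unit which is a monomial in the $\bar u_i$. By Lemma \ref{moments}(4), the functions $y_{j,p}/\beta_{j,p}$ with $p\ge2$ generate the same algebra as the $y_{j+1,p-2}$.

So if $2j+2\le n-1$, we have obtained $Y_{j+1}$. Otherwise we have obtained $\Spec\kk[t,\bar u_1^{\pm1},\dots,\bar u_{n-1}^{\pm1}]$, on which $E$ is the divisor $\{t=0\}$. We used one weighted blow-up for each $j$ with $0\le2j\le n-1$, that is, $\lceil n/2\rceil$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=N$ and $l=0$. Let $F$ be a prime divisor centered at the origin, and $w:=\ord_F$. Then
$$a(F,X,\fa^c)=\big(A_X(w)-w(D)\big)+\big(w(D)-c\,w(\fa)\big).$$
By Lemma \ref{lc} and Proposition \ref{unique}, both summands are non-negative, and both vanish if and only if $w$ is a multiple of $v$. Thus $\mld(X\ni0,\fa^c)=0$, and $E$ is the only prime divisor computing it.

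Let $f$ be a general linear combination of the generators of $\fa$. On a log resolution of $\fa$, the divisor of $f$ is the divisor of $\fa$ plus a general member $H$ of a base point free linear system. By Bertini's theorem, $H$ is smooth and has simple normal crossings with the other components. Its coefficient in the pair is $c<1$. So near the origin, $(X,(f)^c)$ is lc and has the same lc places as $(X,\fa^c)$. This proves (1).

Part (2) follows from Theorem \ref{lower} and Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Take $l:=\lceil\mu\rceil$ and $n:=N-l\ge2$. Let $\fn:=(x_1,\dots,x_l)$ and $\mathfrak{b}:=\fa^c\,\fn^{l-\mu}$. For a prime divisor $F$ centered at the origin and $w:=\ord_F$, we have
\begin{align*}
a(F,X,\mathfrak{b})={}&\big(A_X(w)-w(Dx_1\cdots x_l)\big)+\big(w(D)-c\,w(\fa)\big)\\
&+\sum_{h=1}^l\big(w(x_h)-w(\fn)\big)+\mu\,w(\fn).
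\end{align*}
The first three summands are non-negative, and $w(\fn)\ge1$. Thus $a(F,X,\mathfrak{b})\ge\mu$, with equality for $F=E$. Hence $\mld(X\ni0,\mathfrak{b})=\mu$.

Suppose that $F$ computes this MLD. Then $w$ is monomial in $(u,x)$ by Lemma \ref{lc}, and $w(x_h)=1$ for all $h$. By Proposition \ref{unique}, $w(u_i)=qs_i$ for all $i$, where $q=w(m_0)$ is a positive integer. So $w$ satisfies the assumptions of Theorem \ref{lower}, and every tower for $w$ has length at least $n/2$.
\end{proof}

We close with the first cases of the construction and a question.

\begin{ex}
Let $N=3$. Then $\Delta_2=m_0m_2-m_1^2$. The first blow-up in Proposition \ref{upper} has weights $(1,1+s_1,1+2s_1)$, and the center of $E$ is the curve $\Delta_2=0$ on its exceptional divisor. The second blow-up extracts $E$. This is a weighted form of the example in \cite[Exercise 6.45]{KSC04}, which is also built on a quadric cone.

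Let $N=5$. The first center is defined by the $2\times2$ minors of the $3\times3$ Hankel matrix, and a quadric cone appears again in the normal directions to it. By Theorem \ref{main}, no choice of coordinates and weights reaches $E$ in fewer than three steps.
\end{ex}

\begin{ques}
The bounds in Theorem \ref{main} and Conjecture \ref{conj} agree for $N=3$, and $b(2)=1$. Is $b(4)$ equal to $2$ or to $3$? More generally, does $b(N)=\lceil N/2\rceil$ hold for all $N$?
\end{ques}

\end{document}
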